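# Two pentagons and a telescoping sum: a short proof of the Bytsko–Volkov dilogarithm identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytsko and Volkov proved that twelve sums of Rogers dilogarithms, built from the minors of a totally positive unitriangular matrix and of its images under two involutions, are equal. We give a short proof for matrices of every size. Two pentagon relations with a common term give an eight-term relation, and a sum of such relations telescopes to the key identity. Nothing has to be differentiated, and no constant has to be evaluated.

## 1. Introduction

### 1.1. Notation and the classical facts used

For $x>0$ put
$$
l(x)=\frac{6}{\pi^2}\,L\Big(\frac{x}{1+x}\Big),\qquad L(u)=\mathrm{Li}_2(u)+\tfrac12\log u\,\log(1-u).
$$
We use only two properties of $l$, the inversion and pentagon relations (see [Ki]). For $x,z>0$,
$$
l(x)+l(1/x)=1, \tag{1}
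$$
$$
l(x)+l(z)=l\Big(\frac{x}{1+z}\Big)+l\Big(\frac{xz}{1+x+z}\Big)+l\Big(\frac{z}{1+x}\Big). \tag{2}
$$

Fix $n\ge3$. Intervals are sets of integers, and $[i,j)=[i,j-1]$. Juxtaposition denotes union, so $Kab=K\cup\{a,b\}$. A sum over $T$ runs over all triples $T=\{a<b<c\}\subset[1,n]$.

Let $G$ be an $n\times n$ matrix and $I\subset[1,n]$. The *right flag minor* $\Delta_I(G)$ uses the rows $I$ and the last $|I|$ columns. The *upper flag minor* $\Delta^I(G)$ uses the first $|I|$ rows and the columns $I$. Empty minors equal $1$. Both $p(I)=\Delta_I(G)$ and $p(I)=\Delta^I(G)$ satisfy the three-term Plücker relation (see [BFZ, Prop. 2.6.2]):
$$
p(Kac)\,p(Kb)=p(Kab)\,p(Kc)+p(Kbc)\,p(Ka)\qquad(a<b<c,\quad a,b,c\notin K). \tag{3}
$$

Apart from elementary linear algebra, (1)–(3) are the only results we use without proof.

### 1.2. The theorem

Let $N_n$ be the group of real upper unitriangular matrices. Let $N_n^+$ consist of the matrices in $N_n$ for which every minor that does not vanish identically on $N_n$ is positive. Call a matrix *flag-positive* if all its right and upper flag minors are positive. No flag minor vanishes identically on $N_n$, so every $M\in N_n^+$ is flag-positive.

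Let $P_{ij}=\delta_{i+j,n+1}$. If $M\in N_n$ is flag-positive, the leading principal minors of $MP$ are $\pm\Delta_{[1,k]}(M)\neq0$. So $MP$ has a unique Gauss decomposition
$$
MP=(PM'P)\,D\,M'',\qquad M',M''\in N_n,\quad D\text{ diagonal}. \tag{4}
$$
This defines $M'$ and $M''$.

For $A\subset[1,n]$, let $O(A)$ be the set of $i\in[1,n]\setminus A$ that exceed an odd number of elements of $A$. Define $E(A)$ in the same way with "even" in place of "odd". For a triple $T=\{a<b<c\}$,
$$
O=O(T)=[a+1,b-1]\cup[c+1,n],\qquad E=E(T)=[1,a-1]\cup[b+1,c-1].
$$
In this notation the four families of $Y$-variables of [BV, Definition 3] are
$$
Y_T=\frac{\Delta_{Oa}\,\Delta_{Obc}}{\Delta_{Oab}\,\Delta_{Oc}},\qquad
\tilde Y_T=\frac{\Delta_{Ea}\,\Delta_{Ebc}}{\Delta_{Eab}\,\Delta_{Ec}},\qquad
Y^T=\frac{\Delta^{Oab}\,\Delta^{Oc}}{\Delta^{Oa}\,\Delta^{Obc}},\qquad
\tilde Y^T=\frac{\Delta^{Eab}\,\Delta^{Ec}}{\Delta^{Ea}\,\Delta^{Ebc}}.
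$$

**Theorem A** (Bytsko–Volkov [BV, Theorem 1]). *Let $M\in N_n^+$, and let $Z_T$ range over the four families $Y_T,\tilde Y_T,Y^T,\tilde Y^T$. Then the twelve sums*
$$
\sum_T l\big(Z_T(M')\big),\qquad \sum_T l\big(1/Z_T(M)\big),\qquad \sum_T l\big(Z_T(M'')\big)
$$
*are all equal.*

### 1.3. Earlier work

The only earlier proof for general $n$ that I know is the one in [BV]. It has three main parts.

1. A sum of terms $X\wedge(1-X)$ is shown to vanish. This is checked minor by minor, with separate treatment of generic minors and of several boundary types.
2. Zagier's criterion (see [Z, Ch. II, §2A]) then shows that a sum of dilogarithms is constant.
3. The constant is evaluated at a matrix of binomial coefficients. This uses a Toeplitz determinant evaluation and formulas for $M'$ and $M''$ in Jacobi coordinates, which are derived from the factorization theorem of Berenstein, Fomin and Zelevinsky [BFZ].

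For $n=4$ only, [BV] also gives a derivation from the pentagon relation, using a change of variables and a separate degenerate case.

### 1.4. What is new

We replace all three parts by the argument of Section 2. It exhibits the key identity as an explicit signed sum of $2\binom n4$ pentagon relations, all with positive arguments, and it applies to any positive solution of (3). Section 3 deduces Theorem A by elementary linear algebra. The minor identities needed there are also used in [BV], and we prove them again.

The ingredients have the following precedents, none of which is needed to follow the proof.

- Our eight-term lemma is a version of the closure relation of Lobb, Nijhoff and Quispel [LNQ] for the lattice KP equation. Its two halves correspond to the black and white cells of Boll, Petrera and Suris [BPS].
- Bytsko and Volkov [BV1] derived related *quantum* identities from eight-term identities, using the tetrahedron equation.
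- The sets $O(T)$ and $E(T)$ describe the two extreme cubical tilings of a three-dimensional cyclic zonotope. Our telescoping sum is Stokes' formula for the region between them. This combinatorics belongs to the higher Bruhat orders of Manin and Schechtman [MS]; see also [Th] and [LW].

## 2. The key identity

Let $p$ be a positive function on the subsets of $[1,n]$ that satisfies (3). For $T=\{a<b<c\}$ and $K$ disjoint from $T$, put
$$
y_p(K;T)=\frac{p(Ka)\,p(Kbc)}{p(Kab)\,p(Kc)},\qquad \lambda(K;T)=l\big(y_p(K;T)\big).
$$

**Lemma** (two pentagons). *If $Q=\{a<b<c<d\}$ is disjoint from $K$, then*
$$
\begin{aligned}
&\lambda(K;bcd)-\lambda(K;acd)+\lambda(K;abd)-\lambda(K;abc)\\
&\qquad=\lambda(Ka;bcd)-\lambda(Kb;acd)+\lambda(Kc;abd)-\lambda(Kd;abc).
\end{aligned} \tag{5}
$$

*Proof.* Write $p_A=p(K\cup A)$ for $A\subset Q$. We show that both sides equal $l(w)$, where
$$
w=\frac{p_{ab}\,p_{cd}}{p_{ad}\,p_{bc}}.
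$$

Put $h_{ij}=p_{ij}/(p_ip_j)$. For $i<j<k$ in $Q$, relation (3) and the definition of $y_p$ read
$$
h_{ik}=h_{ij}+h_{jk},\qquad y_p(K;ijk)=h_{jk}/h_{ij}.
$$
With $\alpha=h_{ab}$, $\beta=h_{bc}$, $\gamma=h_{cd}$, the left side of (5) is therefore
$$
l\Big(\frac{\gamma}{\beta}\Big)-l\Big(\frac{\gamma}{\alpha+\beta}\Big)+l\Big(\frac{\beta+\gamma}{\alpha}\Big)-l\Big(\frac{\beta}{\alpha}\Big)
=l\Big(\frac{\alpha\gamma}{(\alpha+\beta+\gamma)\beta}\Big)=l(w).
$$
The first equality is (2) with $x=(\beta+\gamma)/\alpha$ and $z=\gamma/\beta$.

Now put $q_A=p_{Q\setminus A}$. If $Q=\{i,j,k,m\}$ with $i<j<k$, then
$$
q_i\,q_{jk}=p_{mi}\,p_{mjk},\qquad q_j\,q_{ik}=p_{mj}\,p_{mik},\qquad q_k\,q_{ij}=p_{mk}\,p_{mij}.
$$
So (3), with $Km$ in place of $K$, gives $q_{ik}q_j=q_{ij}q_k+q_{jk}q_i$, and the computation above applies to $q$. Replacing $p$ by $q$ turns $y_p(K;ijk)$ into $y_p(Km;ijk)$ and leaves $w$ unchanged. Hence the right side of (5) also equals $l(w)$. ∎

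**Theorem B.** *For every positive solution $p$ of (3),*
$$
\sum_T\lambda\big(O(T);T\big)=\sum_T\lambda\big(E(T);T\big).
$$

*Proof.* Fix $T$. The sets $E(T)$ and $O(T)$ are complementary in $[1,n]\setminus T$. Turn the first into the second by visiting the elements $t\notin T$ in increasing order, deleting $t$ if $t\in E(T)$ and inserting it if $t\in O(T)$.

When $t$ is visited, the elements of the current set other than $t$ are those of $O(T)$ below $t$ and those of $E(T)$ above $t$. They form the set $O(Tt)$, because adjoining $t$ to $T$ changes the parity exactly for the elements above $t$. So the step goes from $O(Tt)\,t$ to $O(Tt)$ if $t\in E(T)$, and in the opposite direction if $t\in O(T)$. Telescoping gives
$$
\lambda\big(O(T);T\big)-\lambda\big(E(T);T\big)
=\sum_{t\notin T}(-1)^{\#\{s\in T:\,s<t\}}\Big[\lambda\big(O(Tt);T\big)-\lambda\big(O(Tt)\,t;T\big)\Big].
$$
Sum over $T$ and group the terms according to $Q=Tt$. The right side becomes
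$$
\sum_{|Q|=4}\ \sum_{t\in Q}(-1)^{\#\{s\in Q:\,s<t\}}\Big[\lambda\big(O(Q);Q\setminus t\big)-\lambda\big(O(Q)\,t;Q\setminus t\big)\Big].
$$
Each inner sum vanishes by (5) with $K=O(Q)$. ∎

## 3. Proof of Theorem A

We prove the theorem for every flag-positive $M\in N_n$.

**Step 1: for flag-positive $G\in N_n$, the four sums $\sum_T l(Z_T(G))$ are equal.**

Apply Theorem B to the right flag minors of $G$. Then apply it to the upper flag minors and use (1). This gives
$$
\sum_T l(Y_T)=\sum_T l(\tilde Y_T),\qquad \sum_T l(Y^T)=\sum_T l(\tilde Y^T).
$$

To link the two pairs, note that every matrix in $N_n$ satisfies
$$
\Delta_{[i,j)\cup[k,n]}=\Delta^{[1,i)\cup[i+k-j,\,k)}\qquad(1\le i\le j\le k\le n+1). \tag{6}
$$
Indeed, both submatrices are block triangular. In each, one diagonal block is unitriangular, and the other has rows $[i,j)$ and columns $[i+k-j,k)$.

For $T=\{a<b<c\}$ put $b^*=a+c-b$ and $T^*=\{a<b^*<c\}$. Write $O=O(T)$ and $E^*=E(T^*)$. Taking $(i,j,k)$ in (6) to be $(a,b,c+1)$, $(a+1,b+1,c)$, $(a,b+1,c+1)$ and $(a+1,b,c)$ gives, respectively,
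$$
\Delta_{Oa}=\Delta^{E^*c},\qquad \Delta_{Obc}=\Delta^{E^*ab^*},\qquad \Delta_{Oab}=\Delta^{E^*b^*c},\qquad \Delta_{Oc}=\Delta^{E^*a}.
$$
Thus $Y_T=\tilde Y^{T^*}$. Since $T\mapsto T^*$ permutes the triples, all four sums are equal. Call their common value $S(G)$.

**Step 2: the flag minors of $M'$ and $M''$.**

Put $\bar I=\{n+1-i:i\in I\}$. Write (4) in the two forms
$$
PM=M'\,(PDM''P),\qquad MP=(PM'PD)\,M''.
$$
The bracketed matrices are invertible and lower triangular. Right multiplication by such a matrix scales $\Delta_I$ by a nonzero factor depending only on $|I|$. Left multiplication does the same to $\Delta^I$. Also $\Delta_I(PM)=\pm\Delta_{\bar I}(M)$ and $\Delta^I(MP)=\pm\Delta^{\bar I}(M)$, with signs depending only on $|I|$. Hence, for $|I|=k$,
$$
\Delta_I(M')=\frac{\Delta_{\bar I}(M)}{\Delta_{[1,k]}(M)},\qquad
\Delta^I(M'')=\frac{\Delta^{\bar I}(M)}{\Delta^{[n-k+1,n]}(M)}. \tag{7}
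$$
The denominators are determined by $\Delta_{[n-k+1,n]}(M')=\Delta^{[1,k]}(M'')=1$.

So the right flag minors of $M'$ and the upper flag minors of $M''$ are positive. To see that $M'$ and $M''$ are flag-positive, we check by Fekete's classical argument that, on $N_n$, positivity of one family of flag minors implies positivity of the other.

Let $p$ be the other family. By (6) with $i=1$ or with $k=n+1$, it is positive on intervals. If $I$ is not an interval, write $I=Kac$ with $a=\min I$ and $c=\max I$, and choose $b\notin I$ between $a$ and $c$. The other five sets in (3) have smaller diameter than $I$. So $p(I)>0$ by induction on the diameter.

**Step 3: conclusion.**

Factors depending only on $|I|$ cancel in the $Y$-variables. The reflection $I\mapsto\bar I$ sends $O(T)$ to $E(\bar T)$. It also exchanges the roles of the smallest and largest elements of a triple, and so exchanges the numerator and denominator of each $Y$-variable. Therefore (7) gives
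$$
Y_T(M')=1/\tilde Y_{\bar T}(M),\qquad Y^T(M'')=1/\tilde Y^{\bar T}(M).
$$
Apply $l$ and sum over $T$. By (1), and by Step 1 for $M$, $M'$ and $M''$,
$$
S(M')=\binom n3-S(M)=S(M''). \tag{8}
$$
For each of the four families $Z_T$, the three sums in Theorem A are the three members of (8), again by Step 1 and (1). ∎

## 4. Remarks

**The other two theorems of [BV].** By Step 2, the maps $M\mapsto M'$ and $M\mapsto M''$ preserve flag-positivity, so (8) can be iterated. If $s$ is any composition of $r$ of these maps, then for each family $Z_T$,
$$
\sum_T l\Big(Z_T\big(s(M)\big)^{(-1)^r}\Big)=S(M).
$$
This is the $S_3$-symmetric form [BV, Theorem 2].

The $Y$-variables do not change when the columns of a matrix are rescaled by positive numbers. So Step 1 holds for all flag-positive upper triangular matrices. If three such matrices satisfy $\Delta_I(\check G)=\Delta_{\bar I}(G)$ and $\Delta^I(\hat G)=\Delta^{\bar I}(G)$ for all $I$, then Step 3 applies with $G,\check G,\hat G$ in place of $M,M',M''$. This gives [BV, Theorem 3].

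**No analysis is involved.** The proof of Theorem B works for any map $l$ from the positive elements of an ordered field to an abelian group, provided that $l$ satisfies (2). Theorem A holds in the same generality if, in addition, $l(x)+l(1/x)$ is constant.
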